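\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{eg}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lo}{\underline m}
\newcommand{\up}{\overline m}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{\bf Estimation and simultaneous inference for monotone functions under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a monotone function can be estimated, and how narrow a simultaneous confidence band (SCB) for it can be, when all that is known about the errors is a moment bound on their linear combinations. The function lives on an arbitrary partially ordered set of $N$ points. This covers high-dimensional trends and multivariate regression on any design. For estimation, dependence turns out to be almost free: the minimax risk over all errors with covariance at most $\sigma^2I$ is within a factor $C\log^2N$ of the minimax risk under independent $N(0,\sigma^2)$ errors. The ratio is bounded on cubic lattices at fixed $\sigma$, but not over all partial orders. For SCBs with finite-sample coverage, we find the minimax volume up to logarithmic factors, for every partial order and every number $q\ge2$ of moments. Other standard constraints are not robust in this way. Over $\ell_r$ balls and Besov bodies, linear estimators become minimax within a factor two, and for unimodal or bounded variation trends the rate falls from $n^{-2/3}$ to $n^{-1/2}$. Least squares is not robust either. On a lattice of dimension $d\geq2$ its risk can be of order $n^{-2/(3d)}$, although $n^{-1/d}$ is attainable.
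\end{abstract}

\section{Introduction}
Monotonicity is a natural assumption for trends in climate and environmental records, and for many regression surfaces. The risk theory of monotone regression began on the line (Brunk, 1955; Zhang, 2002) and now extends to several covariates (Chatterjee et al., 2018; Han et al., 2019; Deng and Zhang, 2020). It is mostly a theory of independent errors, and recent work on heteroscedasticity and heavy tails keeps that assumption (Baraud, 2026). Long records are dependent, and their dynamics change over time. Luo and Wu (2023) therefore built joint SCBs for many smooth, strictly increasing trends under piecewise locally stationary errors with geometrically decaying physical dependence. They listed multivariate index sets, faster growth of the dimension and SCBs of minimal volume as open directions.

Our goal is to find out how much must be assumed about the dynamics. We keep one assumption, that every linear combination $\ip ae$ of the errors has $q$th moment norm at most $\sigma|a|$. For $q=2$ this only bounds the covariance matrix, as in the Gauss--Markov model. We impose no mixing, stationarity or central limit behaviour on the errors, and no smoothness on the function. The index set is any finite partial order. We obtain three sets of results.
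\begin{enumerate}
\item On every partial order, the Gaussian minimax risk can be attained up to a factor $C\log^2N$ under every such dependence (Theorem \ref{thm:risk}). The factor cannot be replaced by a constant (Proposition \ref{prop:gap}).
\item The minimax volume of an SCB is given, up to logarithmic factors, by an explicit combinatorial formula (Theorem \ref{thm:band}). For $p$ trends of length $n$ we find its exact order, and shrinking joint SCBs exist if and only if $p=o(n^{q/2})$ (Theorem \ref{thm:gridband}).
\item Under the same errors, the gain of nonlinear over linear smoothing on Besov and bounded variation classes disappears (Theorem \ref{thm:GM}, Proposition \ref{prop:TV}). Multivariate isotonic least squares loses a power of the sample size (Theorem \ref{thm:LS}).
\end{enumerate}

The closest risk bound is Theorem 1 of Deng and Zhang (2020), which holds on any graph. It is stated in terms of maxima of block averages of the errors, and they match it with lower bounds for lattice and uniform random designs with independent errors. Optimal SCBs under Gaussian noise are due to D\"umbgen (2003) and, in several dimensions, to Datta et al.\ (2024). Thresholding has been studied under correlated Gaussian noise by Johnstone and Silverman (1997) and under non-Gaussian noise by Averkamp and Houdr\'e (2003). Peng et al.\ (2026) study constrained mean estimation under a covariance bound from many independent copies of the data vector, whereas a time series provides one copy. Table \ref{tab} summarizes the comparison.

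\begin{table}[h]
\centering\small
\caption{Comparison with earlier work}\label{tab}
\begin{tabular}{|p{4.2cm}|p{4.8cm}|p{3.4cm}|}
\hline
This paper & Earlier work & Literature\\\hline
Any dependence, with a moment bound & Independent errors, or a specified decay of dependence & Deng and Zhang (2020); Luo and Wu (2023)\\\hline
Nearly matching bounds on every partial order & Nearly matching bounds on lattices and uniform designs & Han et al.\ (2019); Deng and Zhang (2020)\\\hline
Finite-sample SCBs of nearly minimax volume for every $q\ge2$ & Optimal SCBs under Gaussian noise; asymptotically exact SCBs for smooth trends & D\"umbgen (2003); Datta et al.\ (2024); Luo and Wu (2023)\\\hline
\end{tabular}
\end{table}

The difficulty is that a covariance bound does not control a maximum over many averages. An estimator therefore cannot search the data for a good averaging window. We show that no search is needed. For each point and each resolution, one upper and one lower window can be fixed in advance that serve all monotone functions at once. They solve a zero-sum game, an idea that goes back to work on linear functionals by Donoho (1994) and Juditsky and Nemirovski (2009). We bound the value of the game by a quantity that extends the antichain numbers of Greene and Kleitman (1976). The same quantity gives the lower bounds.

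Section \ref{sec:not} fixes notation. Section \ref{sec:est} states the assumptions and treats estimation, and Section \ref{sec:scb} treats SCBs. Section \ref{sec:other} turns to other constraints and to least squares. Section \ref{sec:disc} discusses what remains open. All proofs are in the supplement.

\section{Notation}\label{sec:not}
Let $(\X,\preceq)$ be a partially ordered set with $N$ elements and put $L=\log(eN)$. Functions on $\X$ are vectors with inner product $\ip\cdot\cdot$ and Euclidean norm $|\cdot|$. We write $\#S$ for cardinality, $\one_S$ for an indicator and $\|Z\|_q=(\E|Z|^q)^{1/q}$. Between symmetric matrices, $\le$ is the positive semidefinite order. The letters $c,C$ denote positive absolute constants unless a dependence is stated, and $a\asymp b$ means $cb\le a\le Cb$. The \emph{lattice model} is the disjoint union of $p$ copies of $\{1,\dots,\nu\}^d$ with the coordinatewise order. There we put $n=\nu^d$, so that $N=pn$.

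\section{Monotone estimator via nested medians}\label{sec:est}
\subsection{Assumptions}
We observe $y(x)=m(x)+e(x)$ for $x\in\X$. Let $q\ge2$ and $\sigma>0$.
\begin{description}
\item[(A)] \emph{$m$ belongs to the set $\M$ of functions $\X\to[0,1]$ such that $x\preceq z$ implies $m(x)\le m(z)$.}
\item[(B$_q$)] \emph{$\E e=0$ and $\|\ip ae\|_q\le\sigma|a|$ for every $a\in\mathbb R^\X$.}
\end{description}
Any other known range reduces to $[0,1]$ by rescaling. Condition (B$_2$) says that $e$ is centered with $\Cov(e)\le\sigma^2I$. For $K\subset\mathbb R^N$ define
\[
R(K)=\inf_{\hat m}\ \sup_{m\in K}\ \sup_{e\text{ satisfies (B}_2)}\E|\hat m-m|^2 .
\]
Let $R_G(K)$ be the minimax risk when $e\sim N(0,\sigma^2I)$. Clearly $R_G\le R$.

\begin{eg}\rm
The lattice model with $d=1$ describes $p$ monotone trends of length $n$. Our upper bounds for $\M$ use (B$_q$) only for vectors $a$ supported in one connected component of $\X$. The dependence \emph{between} the trends is therefore unrestricted. Suppose the $k$th error series is centered and causal, with physical dependence measures $\delta_q(G_k,l)$ in the sense of Wu (2005). Its martingale decomposition gives the required bound with $\sigma=\sqrt{q-1}\max_k\sum_{l\ge0}\delta_q(G_k,l)$.
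\end{eg}

\begin{remark}\rm
Requiring $\Cov(e)=\sigma^2I$ exactly does not change the maximal risk of any estimator. Given $e$ with covariance $\Sigma\le\sigma^2I$, replace it with probability $\eta$ by a centered Gaussian vector with covariance $\{\sigma^2I-(1-\eta)\Sigma\}/\eta$, and let $\eta\to0$. So our results on risk are also results on uncorrelated, homoscedastic errors.
\end{remark}

The partial order enters through one quantity.
\begin{define}
Let $k\ge0$ and $r\ge1$ be integers. A set $S\subset\X$ is $(k,r)$-thin if there is a nondecreasing map $\phi:\X\to\{0,\dots,r\}$ with
\[
\#\{(x,z)\in S^2:\ x\preceq z,\ \phi(x)=\phi(z)\}\le k\,\#S .
\]
Let $W(k,r)$ be the largest size of a $(k,r)$-thin set.
\end{define}
We have $W(0,r)=0$, and $W(k,r)=N$ for $k\ge N$. Reversing the order leaves $W$ unchanged. The number $W(1,r)$ is the largest size of a union of $r+1$ antichains. On a chain, $W(k,r)\asymp\min(N,kr)$.

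\subsection{Averaging windows and the minimax risk}
\begin{prop}\label{prop:win}
Let $k,r\ge1$ be integers. There are a set $E\subset\X$ and, for each $x\notin E$, probability vectors $a_x^+$ on $\{z\succeq x\}$ and $a_x^-$ on $\{z\preceq x\}$, with all entries at most $1/k$, that have the following property. For every $m\in\M$, the set
\[
D(m)=E\cup\Big\{x\notin E:\ \max_\pm|\ip{a_x^\pm}m-m(x)|>1/r\Big\}
\]
has at most $2W(k-1,r)$ elements. The set $E$ and the vectors are computed by two linear programs of size polynomial in $N$.
\end{prop}
We call these vectors the $(k,r)$-windows. They do not depend on the data. They satisfy $|a_x^\pm|^2\le1/k$ and $\ip{a_x^-}m\le m(x)\le\ip{a_x^+}m$. Our estimator passes from small to large windows, in the spirit of the intersection rule of Goldenshluger and Nemirovski (1997) but with no threshold.

\medskip\noindent\textbf{Algorithm 1: Nested medians}
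\begin{description}
\item[Initialization:] Put $r_j=2^j$ and $k_j=\lceil\sigma^2r_j^2\rceil$. Let $j_0$ be the largest $j\ge0$ with $\sigma r_j\le1$, or $0$ if there is none. Let $J$ be the least $j>j_0$ with $k_j>N$. Compute the $(k_j,r_j)$-windows $E_j,a^\pm_{j,x}$ for $j_0<j\le J$.
\item[Step 1:] Let $\hat m_{j_0}$ be $y$ truncated to $[0,1]$.
\item[Step 2:] For $j=j_0+1,\dots,J$, put $\hat m_j(x)=\hat m_{j-1}(x)$ if $x\in E_j$. Otherwise put
\[
\hat m_j(x)=\med\big\{\ip{a^-_{j,x}}y,\ \hat m_{j-1}(x),\ \ip{a^+_{j,x}}y\big\}.
\]
\item[Output:] The Euclidean projection of $\hat m_J$ onto $\M$.
\end{description}

\begin{thm}\label{thm:risk}
Let $\Psi=\max_{k,r\ge1}W(k,r)\min\{r^{-2},\sigma^2/k\}$. For every finite partial order and every $\sigma>0$,
\[
c\,\Psi/L\le R_G(\M)\le R(\M)\le CL\,\Psi ,
\]
and Algorithm 1 attains the upper bound. In particular, $R(\M)\le CL^2R_G(\M)$.
\end{thm}

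On lattices there is no loss, and $\sigma$ need not be known. Let $\iota=(1,\dots,1)$. Start from $y(x)$ and apply the median step with the averages over the cubes $x\pm\{0,\dots,\rho-1\}^d$, for $\rho=2,4,8,\dots$, as long as both points $x\pm(\rho-1)\iota$ lie in the lattice.

\begin{thm}\label{thm:grid}
In the lattice model, $R(\M)\asymp R_G(\M)\asymp Nn^{-\min(2/3,\,1/d)}$, with constants depending only on $d$ and $\sigma$. The estimator just described attains this rate.
\end{thm}

In general some loss is unavoidable. There are partial orders on which consistent estimation is possible under independent Gaussian errors and impossible under uncorrelated ones.
\begin{prop}\label{prop:gap}
For every $\eta>0$ there are $\X$ and $\sigma$ such that $R_G(\M)\le\eta N$ and $R(\M)\ge N/32$.
\end{prop}

\section{Joint SCBs for monotone functions}\label{sec:scb}
\subsection{Minimal volume}
Fix $0<\alpha\le1/4$. A band is a pair of functions $\lo\le\up$ of the data, possibly randomized. It is \emph{honest} if
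\[
\Pp\{\lo(x)\le m(x)\le\up(x)\text{ for all }x\in\X\}\ge1-\alpha
\]
whenever (A) and (B$_q$) hold. Its volume is $\sum_x\{\up(x)-\lo(x)\}$. Let $\mathcal V$ be the infimum, over honest bands, of the largest expected volume under (A) and (B$_q$). Define
\begin{equation}\label{eq:Lam}
\Lambda=\max_{k,r\ge1}\ W(k,r)\min\bigg\{\frac1r,\ \frac\sigma{\sqrt k}\Big(\frac{W(k,r)}{\alpha k}\Big)^{1/q}\bigg\}.
\end{equation}

\begin{thm}\label{thm:band}
For every finite partial order, $q\ge2$, $\sigma>0$ and $0<\alpha\le1/4$,
\[
c\,\Lambda\,L^{-1-1/q}\le\mathcal V\le C\Lambda\,L^{1+1/q}.
\]
The band of Algorithm 2 below is honest, and its volume never exceeds the upper bound.
\end{thm}

\begin{remark}\label{rem:subg}\rm
Suppose that $\E e=0$ and $\|\ip ae\|_q\le\sigma\sqrt q\,|a|$ for all $a$ and all $q\ge2$. Apply the theorem with $q=\max\{2,\log(N/\alpha)\}$ and noise level $\sigma\sqrt q$. The volume is then at most $CL\sqrt q\,\max_{k,r}W(k,r)\min\{1/r,\sigma/\sqrt k\}$. By Lemmas \ref{lem:box} and \ref{lem:low}(iii), this is at most $CL^2\sqrt q$ times the minimax volume under independent $N(0,\sigma^2)$ errors. So with sub-Gaussian linear statistics, dependence is almost free for SCBs too.
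\end{remark}

\subsection{Algorithm of joint SCBs}
As in Hengartner and Stark (1995) and D\"umbgen (2003), one-sided averages bound $m$ from above and below. A union bound over all windows would lose a power of $N$, and we avoid it in two ways. A small window is consulted only where the band from larger windows is still wide. The resulting bounds are then combined by an order statistic, so that a few of them may fail.

\medskip\noindent\textbf{Algorithm 2: Joint SCBs on a partial order}
\begin{description}
\item[Initialization:] Put $r_j=4^j$, and let $J$ be the least $j\ge0$ with $\Lambda r_j\ge N$. If $J=0$, output the band $[0,1]$. Otherwise let $j_0$ be the largest $j\ge0$ with $\Lambda r_j<1$, or $0$ if there is none. For $j_0\le j<J$, let $k_j$ be the least $k\ge1$ with $W(k,r_j)>\Lambda r_j$, and take the $(k_j,r_j)$-windows $E_j,a^\pm_{j,x}$. Put
\[
\tau=\{64(J-j_0)\}^{1/q},\qquad w=4+4\tau,\qquad \lo_J=0,\qquad \up_J=1.
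\]
Run Steps 1 and 2 for $j=J-1,\dots,j_0$.
\item[Step 1:] Call $z$ active if $z\notin E_j$ and $\up_{j+1}(z)-\lo_{j+1}(z)>w/r_{j+1}$. For active $z$, put $b_j^\pm(z)=\ip{a^\pm_{j,z}}y\pm\tau/r_j$. For other $z$, put $b_j^+(z)=\up_{j+1}(z)$ and $b_j^-(z)=\lo_{j+1}(z)$.
\item[Step 2:] Let $\up_j(x)$ be the minimum of $\up_{j+1}(x)$ and the $\lceil k_j/2\rceil$th smallest of the values $b_j^+(z)$, $z\succeq x$. Let $\lo_j(x)$ be the maximum of $\lo_{j+1}(x)$ and the $\lceil k_j/2\rceil$th largest of the values $b_j^-(z)$, $z\preceq x$. An order statistic that does not exist is ignored.
\item[Output:] The band $[\lo_{j_0},\up_{j_0}]$. If its limits cross, or its volume exceeds $16w\Lambda(J-j_0)$, output $\lo=\up=0$ instead.
\end{description}
Both limits of the output are monotone. The replacement in the last line happens with probability at most $\alpha$.

\subsection{High-dimensional trends and surfaces}
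In the lattice model a single resolution suffices. Define $h$ by
\[
h^{1+d/2+d/q}=\sigma n^{-1/2}(p/\alpha)^{1/q},
\]
and suppose that $1/\nu\le h\le1$. Cut each axis into $s=\lfloor1/h\rfloor$ intervals whose lengths differ by at most one. Index the resulting cells by $b\in\{0,\dots,s-1\}^d$, and put $t=2^{d/2}h$. On cell $b$, let $\up$ be the average of $y$ over cell $b+\iota$ plus $t$. Let $\lo$ be the average over cell $b-\iota$ minus $t$. Use $1$ and $0$, respectively, if these cells do not exist.

\begin{thm}\label{thm:gridband}
In the lattice model with $1/\nu\le h\le1$, we have $\mathcal V/N\asymp h$, with constants depending only on $d$. With probability at least $1-\alpha$, the band just described covers $m$ and has mean width at most $Ch$. For $p$ trends ($d=1$), the minimax mean width is thus of order
\[
\big\{\sigma^2(p/\alpha)^{2/q}/n\big\}^{q/(3q+2)}.
\]
For fixed $d,q,\sigma,\alpha$ and $n\to\infty$, we have $\mathcal V/N\to0$ if and only if $p=o(n^{q/2})$.
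\end{thm}

\section{Other constraints and least squares}\label{sec:other}
A set $K$ is \emph{solid orthosymmetric} if, in some orthonormal basis, $\theta\in K$ and $|\theta_i'|\le|\theta_i|$ for all $i$ imply $\theta'\in K$. Examples are $\ell_r$ balls for $r>0$, bounded sparse vectors and Besov bodies. Under independent Gaussian errors, linear estimators can lose a power of $N$ on such sets (Donoho et al., 1990; Donoho and Johnstone, 1998). Under (B$_2$) they cannot. Let
\[
V(K)=\sup\{\tr\Cov(\xi):\ \xi\text{ is a random element of }K,\ \Cov(\xi)\le\sigma^2I\}.
\]

\begin{thm}\label{thm:GM}
Let $K\subset\mathbb R^N$ be nonempty and compact.
\begin{enumerate}
\item[(i)] If $K$ is solid orthosymmetric, some linear estimator has maximal risk at most $2R(K)$.
\item[(ii)] If $K$ is convex and $K=-K$, then $V(K)/2\le R(K)\le4V(K)$. The upper bound is attained by generalized least squares over $K$ with a suitable fixed weight matrix.
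\end{enumerate}
\end{thm}
Part (i) is a nonparametric counterpart of the Gauss--Markov theorem. Unlike the versions debated by Hansen (2022) and P\"otscher and Preinerstorfer (2022), it compares linear estimators with all estimators, biased or not.

The next result shows how little room there is beyond monotonicity. For both classes in it, $R_G(K)/n\asymp n^{-2/3}$ (Mammen and van de Geer, 1997; Chatterjee and Lafferty, 2019).
\begin{prop}\label{prop:TV}
Let $\sigma=1$ and $n\ge4$. Let $K$ be the set of functions $\{1,\dots,n\}\to[0,1]$ that are unimodal, or the set of those with total variation at most one. Then $R(K)/n\asymp n^{-1/2}$. Even over errors that are pairwise independent and standard normal, the minimax risk divided by $n$ is at least $cn^{-1/2}/\log n$.
\end{prop}

Finally, Theorem \ref{thm:grid} cannot be obtained from the usual estimator. Under independent Gaussian errors, least squares attains $n^{-1/d}$ up to logarithmic factors (Han et al., 2019).
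\begin{thm}\label{thm:LS}
Take the lattice model with $p=1$, $d\ge2$ and $\sigma=1$. Let $\hat m_{LS}$ be the projection of $y$ onto $\M$. For all large $\nu$, there are $m\in\M$ and bounded errors satisfying (B$_2$) such that
\[
\Pp\big\{n^{-1}|\hat m_{LS}-m|^2\ge c\,n^{-2/(3d)}\big\}\to1\qquad(\nu\to\infty),
\]
where $c$ depends only on $d$.
\end{thm}
The same bound holds without the restriction to $[0,1]$, because $\hat m_{LS}$ is the truncation of the unrestricted isotonic fit. The rate $n^{-2/(3d)}=\nu^{-2/3}$ is the usual rate for a single row of the lattice.

\section{Discussion and future work}\label{sec:disc}
For monotone functions, the dynamics of the errors affect the minimax risk by at most a logarithmic factor once the covariance is bounded. They affect the volume of an SCB through the tails of linear statistics, in the way described by \eqref{eq:Lam}.

These results have limits. Our bands need an upper bound $\sigma$, may be conservative, and do not exploit smoothness. They complement the asymptotically exact bands of Luo and Wu (2023), whose question on minimal volume we answer in its minimax form. We do not know the right power of $L$ in Theorems \ref{thm:risk} and \ref{thm:band}. Algorithm 1 solves only convex programs of polynomial size, but Algorithm 2 needs the numbers $W(k,r)$, and we give no fast way to compute them on a general partial order. It would also be interesting to know whether Theorem \ref{thm:risk} extends to every convex class that is closed under pointwise maxima and minima.

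\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix
\section{Proofs}
Section \ref{sec:pm} proves the main results. It uses four lemmas, which are stated and proved in Section \ref{sec:lem}.

\subsection{Proofs of main results}\label{sec:pm}

\subsubsection{Proof of Proposition \ref{prop:win}}
Consider the polytope of arrays $v(x,z)\ge0$, indexed by pairs $z\succeq x$, that satisfy
\[
s_x:=\sum_zv(x,z)\le1,\qquad v(x,z)\le s_x/k .
\]
For $m\in\M$ put
\[
F(v,m)=\sum_x\Big[1-s_x+r\sum_{z\succeq x}v(x,z)\{m(z)-m(x)\}\Big].
\]
Every bracket is nonnegative, and $F$ is affine in each argument.

Fix $m$. Let $b_x$ be the $k$th smallest of the numbers $m(z)-m(x)$, $z\succeq x$, with $b_x=\infty$ if there are fewer than $k$. For each $x$, take $v(x,\cdot)$ either zero or uniform on the $k$ points giving the smallest numbers. This shows that $\min_vF(v,m)\le\sum_x\min(1,rb_x)$.

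Let $U$ be uniform on $[0,1)$ and put $\phi=\lfloor rm+U\rfloor$. This map is nondecreasing with values in $\{0,\dots,r\}$. Let $S$ be the set of $x$ for which fewer than $k$ points $z\succeq x$ have $\phi(z)=\phi(x)$. Then $S$ is $(k-1,r)$-thin, and $\Pp(x\in S)=\min(1,rb_x)$. Hence $\min_vF(v,m)\le\E\#S\le W(k-1,r)$.

By the minimax theorem, a single $v$ satisfies $F(v,m)\le W(k-1,r)$ for all $m\in\M$. Dualizing the maximum over $m$ turns the search for $v$ into a linear program of polynomial size. Put $E^+=\{x:s_x=0\}$, and $a_x^+=v(x,\cdot)/s_x$ for $x\notin E^+$. The bracket at $x$ is at least one if $x\in E^+$ or if $\ip{a_x^+}m-m(x)>1/r$. So there are at most $W(k-1,r)$ such points.

The same argument for the reversed order and $1-m$ gives $E^-$ and $a_x^-$. Take $E=E^+\cup E^-$. \qed

\subsubsection{Proof of Theorem \ref{thm:risk}}
The lower bound follows from Lemmas \ref{lem:box} and \ref{lem:low}(i).

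For the upper bound, projection onto $\M$ does not increase the error, so it suffices to treat $\hat m_J$. Since $\sigma r_{j_0}>1/2$, we have $J-j_0\le CL$. Let $D_j=D_j(m)$ be the set in Proposition \ref{prop:win} at level $j$. Since $k_J>N$, we have $D_J=E_J=\X$.

Put $\eta_j(x)=\max_\pm|\ip{a_{j,x}^\pm}e|$ for $x\notin E_j$, and $\eta_j(x)=0$ otherwise. Then
\[
\E\eta_j(x)^2\le2\sigma^2/k_j\le2r_j^{-2},\qquad
\E\{\hat m_{j_0}(x)-m(x)\}^2\le\min(\sigma^2,1)\le r_{j_0}^{-2}.
\]
Let $j(x)$ be the largest $j\in(j_0,J]$ with $x\notin D_j$, or $j_0$ if there is none. It is not random, and $x\in D_{j(x)+1}$.

If $j(x)>j_0$, the second part of Lemma \ref{lem:med} bounds the error at level $j(x)$ by $1/r_{j(x)}+\eta_{j(x)}(x)$. By the first part, the error at each later level $j$ is at most the maximum of the previous error and $\eta_j(x)$. Summing a geometric series gives, in all cases, $\E\{\hat m_J(x)-m(x)\}^2\le Cr_{j(x)}^{-2}$. Therefore
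\[
\E|\hat m_J-m|^2\le C\sum_{j=j_0+1}^Jr_j^{-2}\#D_j\le C\sum_{j=j_0+1}^Jr_j^{-2}W(k_j-1,r_j).
\]
Since $k_j-1<\sigma^2r_j^2$, each term of the last sum is at most $\Psi$. \qed

\subsubsection{Proof of Theorem \ref{thm:grid}}
Here constants depend on $d$ and $\sigma$. Call $\rho\in\{1,2,4,\dots\}$ admissible at $x$ if both points $x\pm(\rho-1)\iota$ lie in the lattice. In that case put
\[
o_\rho(x)=m\{x+(\rho-1)\iota\}-m\{x-(\rho-1)\iota\}.
\]
As in the previous proof, Lemma \ref{lem:med} bounds the mean squared error at $x$ by $C\{o_\rho(x)^2+\sigma^2\rho^{-d}\}$ for every admissible $\rho$.

Let $\rho_*=n^{2/3}$ if $d=1$, and $\rho_*=\infty$ otherwise. Let $\rho(x)$ be the least dyadic $\rho$ that exceeds $\rho_*$, or is inadmissible, or has $o_\rho(x)>\sigma\rho^{-d/2}$. Then $\rho(x)\ge2$. Using the bound at $\rho(x)/2$, the mean squared error at $x$ is at most $C\rho(x)^{-d}$. We sum this over one diagonal $\{x+i\iota:i\in\mathbb Z\}$ of one copy, treating three kinds of points in turn.

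Points with $\rho(x)>\rho_*$ occur only if $d=1$, and they contribute at most $n^{1/3}$.

Each $\rho$ is inadmissible at no more than $2\rho$ points of the diagonal. These points contribute at most $2\sum_{\rho\le\rho_*}\rho^{1-d}$, which is $O(\log(en))$ if $d=1$ and $O(1)$ otherwise.

For each remaining point let $I_x=\{x+i\iota:|i|<\rho(x)\}$. Go through these intervals in order of increasing length, and select each one that is disjoint from those already selected. The increments of $m$ over the selected intervals $I_z$ sum to at most one, so $\sum_z\rho(z)^{-d/2}\le1/\sigma$. Every $I_x$ meets a selected $I_z$ with $\rho(z)\le\rho(x)$. For given $z$ and $\rho$, at most $4\rho$ such points $x$ have $\rho(x)=\rho$. The remaining points therefore contribute at most
\[
4\sum_z\ \sum_{\rho(z)\le\rho\le\rho_*}\rho^{1-d}.
\]
The inner sum is at most $2\rho(z)^{-d/2}$ if $d\ge2$, and at most $C\{\rho_*/\rho(z)\}^{1/2}$ if $d=1$. So the whole diagonal contributes $O(1)$ if $d\ge2$, and $O(n^{1/3})$ if $d=1$. There are at most $pd\nu^{d-1}$ diagonals, which proves the upper bound.

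For the lower bound we apply Lemma \ref{lem:low}(i). If $d=1$, cut each copy into $s=\lfloor n^{1/3}\rfloor$ nearly equal blocks $B_g$. Let $m_0=b/s$ on block $b=0,\dots,s-1$, and let $\delta_0=1/s$. If $d\ge2$, we use an antichain as in Han et al.\ (2019). Some level set of $x_1+\dots+x_d$ has at least $\nu^{d-1}/d$ points in each copy. Take these points as the sets $B_g$, let $m_0$ be the indicator of the higher levels, and let $\delta_0=1$. \qed

\subsubsection{Proof of Proposition \ref{prop:gap}}
Let $k,\nu\ge2$ and $\X=\{1,\dots,\nu\}^k\times\{1,\dots,\nu\}$. Put $(x,t)\preceq(x',t')$ if $t'-t\ge|x-x'|_\infty$, and let $\sigma^2=N/k$.

The functions $m_i(x,t)=\one\{t\ge x_i\}$, $i\le k$, belong to $\M$. The vectors $g_i=m_i-t/\nu$ are orthogonal, and $|g_i|^2=N(\nu^2-1)/(6\nu^2)\in[N/8,N/6]$. For $I$ uniform on $\{1,\dots,k\}$,
\[
\Cov(m_I)\le k^{-1}\sum_ig_ig_i^\top\le\sigma^2I_N,\qquad \tr\Cov(m_I)=(1-1/k)|g_1|^2\ge N/16 .
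\]
Lemma \ref{lem:swap} gives $R(\M)\ge N/32$.

For the Gaussian bound we use Theorem 1.1 of Austin (2016), applied to $[0,1]$. It states that for each $\varepsilon>0$ there is $s(\varepsilon)$, independent of $k$, with the following property. Every $f:[0,1]^k\to\mathbb R$ that is $1$-Lipschitz for $|\cdot|_\infty$ is within $\varepsilon$ in $L^1$ of its conditional expectation given some set of at most $s(\varepsilon)$ coordinates. This conditional expectation is again $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, there is thus a list of at most $k^{C(\varepsilon)}$ $1$-Lipschitz functions that approximates every such $f$ with values in $[0,2]$ within $2\varepsilon$ in $L^1$.

Let $\varepsilon\le1$ and $\nu\ge1/\varepsilon$. For an upward closed $U\subset\X$, let $H(x)$ be the least $t$ with $(x,t)\in U$, or $\nu+1$ if there is none. Then $H$ is $1$-Lipschitz. So the map $x/\nu\mapsto H(x)/\nu$ extends to a $1$-Lipschitz function $f:[0,1]^k\to[0,2]$. Let $\tilde f$ be its approximant in the list. The average of $|f-\tilde f|$ over the points $x/\nu$ is at most $2\varepsilon+2/\nu$. Hence $U$ differs from $\{(x,t):t/\nu\ge\tilde f(x/\nu)\}$ in at most $5\varepsilon N$ points.

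Each $m\in\M$ is uniformly within $\varepsilon$ of an average of $\lceil1/\varepsilon\rceil$ indicators of upward closed sets. So there is a set $\mathcal N\subset[0,1]^\X$ with $\log\#\mathcal N\le C'(\varepsilon)\log k$ that approximates each $m\in\M$ within $6\varepsilon N$ in $\ell_1$, and hence in squared distance.

Let $\hat m$ be least squares over $\mathcal N$, and let $m^\circ\in\mathcal N$ be closest to $m$. Then $|\hat m-m|^2\le|m^\circ-m|^2+2\ip e{\hat m-m^\circ}$. The Gaussian maximal inequality gives
\[
\E|\hat m-m|^2\le C\{\varepsilon N+\sigma^2\log(e\#\mathcal N)\}\le CN\big[\varepsilon+\{1+C'(\varepsilon)\log k\}/k\big].
\]
Choose $\varepsilon$ small and then $k$ large. \qed

\subsubsection{Proof of Theorem \ref{thm:band}}
The lower bound follows from Lemmas \ref{lem:box} and \ref{lem:low}(ii). For the upper bound, the case $J=0$ is trivial because then $N\le\Lambda$. So let $J\ge1$. We have $1\le J-j_0\le CL$, and therefore $16w\Lambda(J-j_0)\le C\Lambda L^{1+1/q}$.

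\paragraph{Step 1: the size of the windows.}
For $j_0\le j<J$ we have $\Lambda r_j<N$, so $k_j$ exists. Write $W=W(k_j,r_j)$. Since $W/r_j>\Lambda$, definition \eqref{eq:Lam} forces
\[
W\sigma k_j^{-1/2}\{W/(\alpha k_j)\}^{1/q}\le\Lambda<W/r_j .
\]
Using $W>\Lambda r_j$ once more, and the minimality of $k_j$, we get
\begin{equation}\label{eq:kj}
\frac{\Lambda r_j}{k_j}\Big(\frac{\sigma r_j}{\sqrt{k_j}}\Big)^q\le\alpha,\qquad W(k_j-1,r_j)\le\Lambda r_j .
\end{equation}

\paragraph{Step 2: deterministic exceptional sets.}
Fix $m\in\M$, and let $D_j=D_j(m)$ be as in Proposition \ref{prop:win}. Let $S_j^+$ be the set of $x\notin D_j$ for which fewer than $k_j$ points $z\notin D_j$ satisfy $z\succeq x$ and $m(z)\le m(x)+1/r_j$. The map $\phi=\lfloor r_jm\rfloor$ shows that $S_j^+$ is $(k_j-1,r_j)$-thin. Define $S_j^-$ in the same way with the directions reversed.

Put $T_j=D_j\cup S_j^+\cup S_j^-$ for $j<J$, and $T_J=\X$. By Proposition \ref{prop:win} and \eqref{eq:kj}, and by the choice of $J$ when $j=J$,
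\begin{equation}\label{eq:T}
\#T_j\le4\Lambda r_j\qquad(j_0\le j\le J).
\end{equation}
If $j<J$ and $\Lambda r_j<1$, then $W(k_j-1,r_j)=0$ and $T_j$ is empty.

\paragraph{Step 3: the good event.}
Let $F_j$ be the set of $z\in T_{j+1}\setminus E_j$ with $\max_\pm|\ip{a_{j,z}^\pm}e|>\tau/r_j$. By Markov's inequality, (B$_q$), \eqref{eq:T} and \eqref{eq:kj},
\[
\Pp(\#F_j\ge k_j/2)\le\frac2{k_j}\cdot16\Lambda r_j\cdot2\Big(\frac{\sigma r_j}{\tau\sqrt{k_j}}\Big)^q\le\frac{64\alpha}{\tau^q}=\frac{\alpha}{J-j_0}.
\]
So with probability at least $1-\alpha$, we have $\#F_j\le\lceil k_j/2\rceil-1$ for all $j_0\le j<J$. We work on this event.

\paragraph{Step 4: induction.}
We show by downward induction on $j$ that
\begin{equation}\label{eq:ind}
\lo_j\le m\le\up_j\ \text{ on }\X,\qquad \up_j-\lo_j\le w/r_j\ \text{ outside }T_j .
\end{equation}
This holds for $j=J$. Assume it for $j+1$. Then every active point lies in $T_{j+1}\setminus E_j$.

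If $z\notin F_j$, then $b_j^+(z)\ge m(z)$. For active $z$ this follows from $\ip{a_{j,z}^+}m\ge m(z)$, and for other $z$ it is the induction hypothesis. So fewer than $\lceil k_j/2\rceil$ points $z\succeq x$ have $b_j^+(z)<m(x)$. Hence $\up_j(x)\ge m(x)$.

Now let $x\notin T_j$. At least $k_j$ points $z\notin D_j$ satisfy $z\succeq x$ and $m(z)\le m(x)+1/r_j$. At least $\lceil k_j/2\rceil$ of them lie outside $F_j$. If such a $z$ is active, then $b_j^+(z)\le m(z)+(1+2\tau)/r_j$. If it is not active, then, because $z\notin E_j$,
\[
b_j^+(z)\le m(z)+w/r_{j+1}=m(z)+(1+\tau)/r_j .
\]
Hence $\up_j(x)\le m(x)+(2+2\tau)/r_j$. The same arguments apply to $\lo_j$, and \eqref{eq:ind} follows.

\paragraph{Step 5: the volume.}
The bands are nested. Let $j(x)$ be the largest $j\in[j_0,J)$ with $x\notin T_j$. If there is none, then $T_{j_0}$ is not empty, so $j_0=0$ by Step 2, and we put $j(x)=0$. In both cases $x\in T_{j(x)+1}$, and the final width at $x$ is at most $w/r_{j(x)}$. By \eqref{eq:T}, the volume is at most
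\[
\sum_{j=j_0}^{J-1}\frac w{r_j}\#T_{j+1}\le16w\Lambda(J-j_0).
\]
So on the good event the output is not replaced, and it covers $m$. \qed

\subsubsection{Proof of Theorem \ref{thm:gridband}}
Here constants depend on $d$. We have $1/(2h)\le s\le1/h$. Each of the $ps^d$ cells has between $n(2s)^{-d}$ and $2^dns^{-d}$ points. By Markov's inequality and a union bound, with probability at least $1-\alpha$ all cell averages of $e$ are at most
\[
\sigma(2s)^{d/2}n^{-1/2}(ps^d/\alpha)^{1/q}\le t
\]
in absolute value. On this event the band covers $m$.

Its width on cell $b$ is then at most $4t$ plus the difference between the means of $m$ on cells $b+\iota$ and $b-\iota$. Here missing cells have means $1$ and $0$. These differences sum to at most $2$ along each diagonal of cells, and there are at most $pds^{d-1}$ diagonals. So the mean width is at most $4t+2^{d+1}d/s\le Ch$. Replacing the band by $\lo=\up=0$ when it is wider, or when its limits cross, gives $\mathcal V\le CNh$.

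For the lower bound, take the cells as the sets $B_g$. Put $m_0=(b_1+\dots+b_d)/(ds)$ on cell $b$, and $\delta_0=1/(ds)$. Comparable points in distinct cells have different index sums, so the hypothesis of Lemma \ref{lem:low} holds with $T=N$ and $k=2^dns^{-d}$. Part (ii) of that lemma gives $\mathcal V\ge cNh$.

Finally, $\mathcal V$ is nondecreasing in $\sigma$. Hence $\mathcal V/N\ge c$ if $h>1$, and $\mathcal V/N\le C/\nu$ if $h<1/\nu$. The last claim follows, since $h\to0$ exactly when $p=o(n^{q/2})$. \qed

\subsubsection{Proof of Theorem \ref{thm:GM}}
\emph{Proof of (i).} Condition (B$_2$) is invariant under rotations, so we may use the basis in the definition. Let $Q$ be the convex hull of $\{(\theta_i^2)_i:\theta\in K\}$. The estimator $(u_iy_i)_i$ has risk at most $\sum_i\{(1-u_i)^2\theta_i^2+\sigma^2u_i^2\}$. As in Donoho et al.\ (1990), the minimax theorem gives $u\in[0,1]^N$ and $\lambda\in Q$ for which the maximal risk is at most
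\[
\sum_i\frac{\sigma^2\lambda_i}{\sigma^2+\lambda_i}\le\sum_i\min(\lambda_i,\sigma^2).
\]
Take a random element of $K$ whose coordinates have second moments $\lambda_i$. Multiply its $i$th coordinate by an independent random sign and by $\min(1,\sigma/\sqrt{\lambda_i})$. The result lies in $K$ and has diagonal covariance with entries $\min(\lambda_i,\sigma^2)$. Lemma \ref{lem:swap} gives $\sum_i\min(\lambda_i,\sigma^2)\le2R(K)$.

\emph{Proof of (ii).} The lower bound is Lemma \ref{lem:swap}. For $A\ge0$, put $\|\theta\|_A^2=\theta^\top A\theta$ and $S(A)=\max_{\theta\in K}(|\theta|^2-\|\theta\|_A^2)\ge0$. Sion's minimax theorem, applied to the laws of $\xi$ on $K$, gives
\[
\min_{A\ge0}\{\sigma^2\tr A+S(A)\}=\sup\{\E|\xi|^2:\ \xi\in K,\ \E\xi\xi^\top\le\sigma^2I\}\le V(K).
\]
The inequality follows on multiplying $\xi$ by a random sign. Take a minimizing $A$, and let $\hat m$ minimize $\|y-\theta\|_A$ over $\theta\in K$. By convexity, $\|\hat m-m\|_A\le\|e\|_A$. Since $(\hat m-m)/2\in K$, we get $|\hat m-m|^2\le4S(A)+\|e\|_A^2$. The expectation of the right side is at most $4V(K)$. \qed

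\subsubsection{Proof of Proposition \ref{prop:TV}}
Let $\ell=2\lfloor\sqrt n/2\rfloor$. Functions in $K$ have total variation at most two. So averaging over consecutive blocks of length $\ell$, the last of which may be shorter, has risk at most $4\ell+\lceil n/\ell\rceil\le C\sqrt n$.

Let $B_1,\dots,B_\ell$ be the first $\ell$ blocks, and let $\xi=\one_{B_g}/2$ with $g$ uniform. Then $\xi\in K$, $\Cov(\xi)\le I/4$ and $\tr\Cov(\xi)=(\ell-1)/4$. Lemma \ref{lem:swap} gives $R(K)\ge c\sqrt n$.

For the last claim we first construct a law $Q$ on $\mathbb R^\ell$ with pairwise independent standard normal coordinates. Put $b=1+\sqrt{2\log(8\ell)}$, $a=1/(2b)$ and $\beta=1/(8\ell)$. Let $\mu=N(0,1)$, and let $\mu'$ be $N(a,1)$ conditioned on $(-\infty,b]$. The conditioning event has probability at least $1-\beta$. Hence
\[
\mu'\le2\mu,\qquad N(a,1)^{\otimes\ell}\ge\tfrac78\,\mu'^{\otimes\ell}.
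\]
Put $\kappa=\mu'-\mu$, $\gamma=\beta/(1-\beta)$ and $t=\sqrt{(\ell-1)\beta}/(1-\beta)$. Then $|\kappa|\le\mu$ and $\gamma+t\le1$.

Define a law $Q_0$ as follows. Draw signs $s_1,\dots,s_\ell$ uniformly subject to $\sum_is_i=0$. Then draw independent coordinates with laws $\mu+(ts_i-\gamma)\kappa$. Let $Q=\beta\mu'^{\otimes\ell}+(1-\beta)Q_0$. Since $\E s_is_j=-1/(\ell-1)$ for $i\ne j$, every pair of coordinates of $Q$ has law
\begin{align*}
\mu\otimes\mu&+\{\beta-(1-\beta)\gamma\}(\kappa\otimes\mu+\mu\otimes\kappa)\\
&+\Big\{\beta+(1-\beta)\Big(\gamma^2-\frac{t^2}{\ell-1}\Big)\Big\}\kappa\otimes\kappa=\mu\otimes\mu .
\end{align*}

Under $P_0$, let $m=0$ and let the errors on $B_1,\dots,B_\ell$ be independent blocks with law $Q$. Under $P_g$, let $m=a\one_{B_g}$ and make the errors on $B_g$ independent standard normal instead. All other errors are independent standard normal, and we omit them from the notation.

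Let $\lambda_g$ be the product of $\beta\mu'^{\otimes\ell}$ on $B_g$ and $(1-\beta)Q_0$ on each other block. As laws of $y$, we have $P_0\ge\sum_g\lambda_g$ and $P_g\ge\ell\lambda_g$. Hence every estimator satisfies
\begin{align*}
\E_0|\hat m|^2+\frac1\ell\sum_g\E_g|\hat m-a\one_{B_g}|^2
&\ge\sum_g\int\big(|\hat m|^2+|\hat m-a\one_{B_g}|^2\big)\,d\lambda_g\\
&\ge\frac{a^2\ell}2\,\ell\beta(1-\beta)^{\ell-1}\ge\frac{c\sqrt n}{\log n}.
\end{align*}
This proves the claim. \qed

\subsubsection{Proof of Theorem \ref{thm:LS}}
Here constants depend on $d$, and $\nu$ is large. We place oscillating errors along random surfaces. They have small covariance, yet they force the fit to jump only on those surfaces.

\paragraph{Step 1: construction.}
Write $x'=(x_2,\dots,x_d)$ and $z=x_1+\dots+x_d$, and use $(z,x')$ as coordinates. Call the row $x'$ inner if $x_i\le\nu/(8d)$ for all $i\ge2$. On an inner row, $z$ runs from some $z_0\le\nu/8+1$ to some $z_1\ge\nu$. Let $f(z)$ be $8z/\nu-4$ truncated to $[0,1]$. Put $m=f(z)$ on inner rows and $m=1$ elsewhere. Then $m\in\M$.

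Let $\ell=\lfloor c_0\nu^{2/3}\rfloor$, with $c_0$ to be chosen, and let $A=1400\ell^2/\nu$. Put $\kappa(i)=(-1)^i\binom{2d+1}i$ for $0\le i\le2d+1$, and $\kappa(i)=0$ otherwise. Each of $\kappa$ and $-\kappa$ equals $\kappa_*=\binom{2d+1}d$ at exactly one point, $d$ or $d+1$, and is at most $\kappa_*-1$ elsewhere.

For each integer $j$ with $\nu/4\le10\ell j\le3\nu/4$, take a random sign $\zeta_j$, a variable $U_j$ uniform on $\{1,\dots,\ell\}$, and random walks $S_{j,2},\dots,S_{j,d}$ started at zero with steps uniform on $\{0,1\}$. All of these are independent. Put
\[
b_j(x')=10\ell j+U_j+\sum_{i\ge2}S_{j,i}(x_i).
\]
Let $\Omega$ be the event that $|\sum_{i\ge2}\{S_{j,i}(x_i)-x_i/2\}|\le\ell$ for all $j$ and all inner $x'$. Since $\ell^2/\nu\asymp\nu^{1/3}$, Hoeffding's inequality gives $\Pp(\Omega)\to1$. On inner rows put
\[
G(z,x')=-A\one_\Omega\sum_j\zeta_j\,\kappa\{z-b_j(x')\},\qquad e(z,x')=G(z,x')-G(z-1,x').
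\]
Put $e=0$ elsewhere. On $\Omega$, the $j$th term of $e$ is supported in the slab
\[
\mathcal R_j=\Big\{(z,x'):\ -\ell\le z-10\ell j-\tfrac12\textstyle\sum_{i\ge2}x_i\le3\ell\Big\},
\]
and in $\nu/4\le z<\nu$. The slabs are disjoint.

\paragraph{Step 2: the covariance.}
The signs give $\E e=0$. Given a vector $a$, let $a_j$ be its restriction to the inner rows of $\mathcal R_j$, extended by zero. Put $\psi(i)=\kappa(i)-\kappa(i-1)$. Averaging over the signs and then dropping $\one_\Omega$ gives
\[
\E\ip ae^2\le A^2\sum_j\E\Big[\sum_{z,x'}a_j(z,x')\,\psi\{z-b_j(x')\}\Big]^2 .
\]
Bound the average over $U_j$ by $1/\ell$ times the sum over all integer values, and apply Parseval's identity. With $\hat a_j(\omega,x')=\sum_za_j(z,x')e^{\mathrm i\omega z}$, the $j$th expectation is at most
\[
\frac1{2\pi\ell}\int_{-\pi}^\pi|1-e^{\mathrm i\omega}|^{4d+4}\ \E\Big|\sum_{x'}\hat a_j(\omega,x')e^{-\mathrm i\omega\sum_iS_{j,i}(x_i)}\Big|^2d\omega .
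\]
For one walk $S$, the matrix $(\E e^{-\mathrm i\omega\{S(u)-S(u')\}})_{u,u'}$ has entries of modulus $|\cos(\omega/2)|^{|u-u'|}$. Its operator norm is therefore at most
\[
\frac{1+|\cos(\omega/2)|}{1-|\cos(\omega/2)|}\le\frac{16}{|1-e^{\mathrm i\omega}|^2}.
\]
The expectation in the integral is the quadratic form of a tensor product of $d-1$ such matrices. So the $j$th expectation is at most $C|a_j|^2/\ell$. It follows that
\[
\E\ip ae^2\le CA^2|a|^2/\ell\le Cc_0^3|a|^2 ,
\]
and (B$_2$) holds for small $c_0$.

\paragraph{Step 3: the least squares fit on $\Omega$.}
On each inner row, let the knot $t_j(x')$ be the point $z$ where $\zeta_j\kappa\{z-b_j(x')\}=\kappa_*$. Consecutive knots are between $7\ell$ and $13\ell$ apart. The first knot is below $\nu/2$, and the last is above $5\nu/8$. On each block $(t_j,t_{j+1}]$, let $m^*$ be the average of $f$ over that block. Let $m^*=0$ up to the first knot, and $m^*=1$ after the last knot and on the other rows.

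We claim that $m^*\in\M$. Monotonicity along rows is clear. If one $x_i$, $i\ge2$, increases by one and the row stays inner, then $z$ increases by one and every knot increases by $0$ or $1$. So the index of the block containing the point does not decrease. The average of $f$ over a block is nondecreasing in both endpoints, and the claim follows.

On an inner row define, for $z_0-1\le z\le z_1$,
\[
H(z)=A\kappa_*+G(z,x')+\sum_{z_0\le u\le z}\{f(u)-m^*(u,x')\}.
\]
Then $H(z)-H(z-1)=y-m^*$. The last sum vanishes at the knots, and its absolute value is at most $13\ell\cdot8\cdot13\ell/\nu\le A$. Also $G=-A\kappa_*$ at the knots, and $G\ge-A(\kappa_*-1)$ elsewhere. So $H\ge0$, and $H=0$ at the knots.

Let $v\in\M$ and $\Delta=v-m^*$. Summation by parts along the row gives
\begin{align*}
\sum_z(y-m^*)\Delta={}&H(z_1)\Delta(z_1)-H(z_0-1)\Delta(z_0)\\
&-\sum_{z_0\le z<z_1}H(z)\{\Delta(z+1)-\Delta(z)\}.
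\end{align*}
This is at most zero, because $m^*(z_1)=1$, $m^*(z_0)=0$, and $m^*$ jumps only where $H=0$. On the other rows $y=m^*$. Thus $\ip{y-m^*}{v-m^*}\le0$ for all $v\in\M$, which means that $\hat m_{LS}=m^*$.

On each inner row, the blocks contained in $[\nu/2,5\nu/8]$ cover at least $c\nu$ points. On each such block, the mean of $(m^*-f)^2$ is at least $c\ell^2/\nu^2$. There are at least $c\nu^{d-1}$ inner rows. Hence $|\hat m_{LS}-m|^2\ge cn\ell^2/\nu^2\ge cn\nu^{-2/3}$ on $\Omega$. \qed

\subsection{Some auxiliary lemmas}\label{sec:lem}

\begin{lem}\label{lem:med}
Let $u\le\theta+\eta$ and $v\ge\theta-\eta$, where $\eta\ge0$. For every real $t$,
\[
|\med(u,t,v)-\theta|\le\max(|t-\theta|,\eta).
\]
If $u$ and $v$ are both within $b+\eta$ of $\theta$, then so is $\med(u,t,v)$.
\end{lem}
\begin{proof}
The median lies between $\min(t,v)$ and $\max(t,u)$. It also lies between $u$ and $v$.
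\end{proof}

The next lemma finds a large box inside $\M$. Sampling at a dyadic rate to isolate one point is a device of Valiant and Vazirani (1986); see also Bourgain (1985).
\begin{lem}\label{lem:box}
For all $k,r\ge1$, there are $m_0\in\M$ and disjoint sets $B_g\subset\X$ with $\#B_g\le2k$ and $\sum_g\#B_g\ge cW(k,r)/L$, such that
\[
m_0+\sum_gu_g\one_{B_g}\in\M\quad\text{whenever all }u_g\in[0,1/(r+1)].
\]
\end{lem}
\begin{proof}
Let $S$ and $\phi$ attain $W(k,r)$. Write $x\sqsubseteq z$ if $x\preceq z$ and $\phi(x)=\phi(z)$. Let $S'$ be the set of $x\in S$ for which at most $2k$ points $z\in S$ satisfy $x\sqsubseteq z$. Thinness gives $\#S'\ge\#S/2$.

For $x\in S'$, put $n_x=\#\{g\in S':g\sqsubseteq x\}\in[1,N]$. Some power of two $s$ satisfies $s/2<n_x\le s$ for at least $c\#S/L$ points $x\in S'$. Let $\Gamma$ contain each point of $S'$ independently with probability $1/s$. For $g\in\Gamma$, let $A_g$ be the set of $x\in\X$ such that $g$ is the only point of $\Gamma$ with $g\sqsubseteq x$. The sets $A_g$ are disjoint.

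A point with $s/2<n_x\le s$ lies in some $A_g$ with probability $(n_x/s)(1-1/s)^{n_x-1}\ge1/(2e)$. So we can fix $\Gamma$ with $\sum_g\#(A_g\cap S')\ge c\#S/L$. Since $g\in S'$, we have $\#(A_g\cap S')\le2k$. Fix a linear extension of $\preceq$, and let $B_g$ consist of the last $\#(A_g\cap S')$ elements of $A_g$.

Let $H$ be the set of $x$ for which at least two points $g\in\Gamma$ satisfy $g\sqsubseteq x$. It is upward closed for $\sqsubseteq$. If $x\in B_g$ and $x\sqsubseteq z$, then either $z\in H$ or $z\in A_g$, and in the second case $z\in B_g$. So the union $U$ of $H$ with any collection of the sets $B_g$ is upward closed for $\sqsubseteq$. It follows that $(\phi+\one_U)/(r+1)\in\M$. Take $m_0=(\phi+\one_H)/(r+1)$ and use the convexity of $\M$.
\end{proof}

\begin{lem}\label{lem:low}
Suppose that $m_0+\sum_gu_g\one_{B_g}\in\M$ whenever all $u_g\in[0,\delta_0]$. Here the sets $B_g$ are disjoint, $\#B_g\le2k$ and $T=\sum_g\#B_g>0$. Let $0<\alpha\le1/4$.
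\begin{enumerate}
\item[(i)] $R_G(\M)\ge cT\min(\delta_0^2,\sigma^2/k)$.
\item[(ii)] $\mathcal V\ge cT\min\big[\delta_0,\ \sigma k^{-1/2}\{T/(\alpha k)\}^{1/q}\big]$.
\item[(iii)] A band with coverage at least $1-\alpha$ over $\M$ under $N(0,\sigma^2I)$ errors has maximal expected volume at least $cT\min(\delta_0,\sigma/\sqrt k)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\delta\le\delta_0$ and a binary vector $\omega$, put $m_\omega=m_0+\delta\sum_g\omega_g\one_{B_g}$. Let $\omega^g$ be $\omega$ with its $g$th bit flipped. A band that contains both $m_\omega$ and $m_{\omega^g}$ has width at least $\delta$ on $B_g$.

For (i) and (iii), take $\delta=\min\{\delta_0,\sigma/\sqrt{8k}\}$. The Gaussian laws with means $m_\omega$ and $m_{\omega^g}$ are within $1/4$ in total variation. Assouad's lemma gives (i). Under $m_\omega$, the band contains both functions with probability at least $1-2\alpha-1/4\ge1/4$. Summing over $g$ gives (iii).

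For (ii), take $\delta=\min[\delta_0,\sigma(2k)^{-1/2}\{T/(8\alpha k)\}^{1/q}]$ and put $\pi_g=\#B_g/T$. Let $e$ equal each of $\pm\delta\one_{B_g}$ with probability $2\alpha\pi_g$, and let $e=0$ otherwise. By the Cauchy--Schwarz inequality and $q\ge2$,
\[
\E|\ip ae|^q\le\frac{8\alpha k}T(2k\delta^2)^{q/2}\sum_g|a\one_{B_g}|^q\le\sigma^q|a|^q .
\]
So (B$_q$) holds.

Let $\mathcal I(y)$ be an honest band, and let $\omega$ be uniform. When $m=m_\omega$, the data equal $m_{\omega^g}$ with probability $2\alpha\pi_g$. Exchanging the roles of $\omega$ and $\omega^g$, honesty gives
\[
\sum_g\pi_g\,\Pp\{m_{\omega^g}\notin\mathcal I(m_\omega)\}\le1/2 .
\]
The error $e=0$ also satisfies (B$_q$), so $\Pp\{m_\omega\notin\mathcal I(m_\omega)\}\le\alpha$. Hence the expected volume of $\mathcal I(m_\omega)$ is at least $\delta T(1/2-\alpha)\ge\delta T/4$. This is an average of expected volumes under (A) and (B$_q$), which proves (ii).
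\end{proof}

\begin{lem}\label{lem:swap}
If $\xi$ is a random element of $K$ with $\Cov(\xi)\le\sigma^2I$, then $R(K)\ge\frac12\tr\Cov(\xi)$.
\end{lem}
\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. Take $m=\xi$ and $e=\xi'-\E\xi$, so that $e$ is independent of $m$ and satisfies (B$_2$). The data are symmetric in $\xi$ and $\xi'$. So every estimator satisfies
\[
\E|\hat m-\xi|^2=\tfrac12\E\big(|\hat m-\xi|^2+|\hat m-\xi'|^2\big)\ge\tfrac14\E|\xi-\xi'|^2=\tfrac12\tr\Cov(\xi).\qedhere
\]
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Austin, T. (2016). On the failure of concentration for the $\ell_\infty$-ball. \emph{Israel J. Math.} 211. arXiv:1309.3315.

Averkamp, R. and Houdr\'e, C. (2003). Wavelet thresholding for non-necessarily Gaussian noise: idealism. \emph{Ann. Statist.} 31.

Baraud, Y. (2026). Isotonic least squares is robust to heteroscedasticity, unimodal least squares is not. arXiv:2611.17082.

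Bourgain, J. (1985). On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.} 52.

Brunk, H. D. (1955). Maximum likelihood estimates of monotone parameters. \emph{Ann. Math. Statist.} 26.

Chatterjee, S., Guntuboyina, A. and Sen, B. (2018). On matrix estimation under monotonicity constraints. \emph{Bernoulli} 24.

Chatterjee, S. and Lafferty, J. (2019). Adaptive risk bounds in unimodal regression. \emph{Bernoulli} 25.

Datta, A., Mukherjee, S. and Sen, B. (2024). Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753.

Deng, H. and Zhang, C.-H. (2020). Isotonic regression in multi-dimensional spaces and graphs. \emph{Ann. Statist.} 48.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.

Donoho, D. L. and Johnstone, I. M. (1998). Minimax estimation via wavelet shrinkage. \emph{Ann. Statist.} 26.

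Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. \emph{Ann. Statist.} 18.

D\"umbgen, L. (2003). Optimal confidence bands for shape-restricted curves. \emph{Bernoulli} 9.

Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \emph{Math. Methods Statist.} 6.

Greene, C. and Kleitman, D. J. (1976). The structure of Sperner $k$-families. \emph{J. Combin. Theory Ser. A} 20.

Han, Q., Wang, T., Chatterjee, S. and Samworth, R. J. (2019). Isotonic regression in general dimensions. \emph{Ann. Statist.} 47.

Hansen, B. E. (2022). A modern Gauss--Markov theorem. \emph{Econometrica} 90.

Hengartner, N. W. and Stark, P. B. (1995). Finite-sample confidence envelopes for shape-restricted densities. \emph{Ann. Statist.} 23.

Johnstone, I. M. and Silverman, B. W. (1997). Wavelet threshold estimators for data with correlated noise. \emph{J. R. Stat. Soc. B} 59.

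Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. \emph{Ann. Statist.} 37.

Luo, T. and Wu, W. (2023). Simultaneous inference for monotone and smoothly time-varying functions under complex temporal dynamics. arXiv:2310.02177.

Mammen, E. and van de Geer, S. (1997). Locally adaptive regression splines. \emph{Ann. Statist.} 25.

Peng, T., Prasadan, A. and Neykov, M. (2026). Robust mean estimation under star-shaped constraints with heavy-tailed noise. arXiv:2604.05063.

P\"otscher, B. M. and Preinerstorfer, D. (2022). A modern Gauss--Markov theorem? Really? arXiv:2203.01425.

Valiant, L. G. and Vazirani, V. V. (1986). NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102.

Zhang, C.-H. (2002). Risk bounds in isotonic regression. \emph{Ann. Statist.} 30.
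\par}

\end{document}
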